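\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Small Hodge eigenvalues on noncollapsed Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

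\begin{document}

\begin{abstract}
We consider closed $n$-manifolds with controlled Ricci curvature, diameter and volume. We prove that the first positive eigenvalue of the Hodge Laplacian on $j$-forms has no uniform lower bound when $n\geq 5$ and $2\leq j\leq n-2$. These are exactly the cases not covered by the recent solution of the Honda--Mondino conjecture. For $n\geq 6$ the bound already fails for Ricci-flat metrics on a fixed manifold, the basic example being a family of quintic threefolds with an eigenvalue of size $O(1/|\log t|)$. It also fails for Einstein metrics on $S^6,\dots,S^9$, and under a two-sided Ricci bound on every closed oriented manifold of dimension at least six.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and Main Results}

Let $(M,g)$ be a closed, connected, oriented Riemannian $n$-manifold, and let
\begin{equation}
0<\lambda^j_1(g)\leq\lambda^j_2(g)\leq\cdots
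\end{equation}
be the \emph{positive} eigenvalues of $\Delta=dd^*+d^*d$ on $j$-forms, repeated according to multiplicity. The spectral gap $\lambda_1^j$ is the best constant in the Poincar\'e inequality
\begin{equation}
\lambda^j_1\,\|u\|^2\leq\|du\|^2+\|d^*u\|^2
\end{equation}
for $j$-forms $u$ orthogonal to the harmonic forms. A long-standing problem asks which geometric bounds keep $\lambda_1^j$ away from zero (see \cite[\S1]{HM} and \cite[\S6]{AT2}).

For functions, a lower Ricci bound and an upper diameter bound suffice, by Li--Yau \cite{LY}. For forms, Colbois--Courtois \cite{CC} showed that collapsing can destroy the gap. We therefore work with \emph{noncollapsed} metrics:
\begin{equation}\label{eq_noncollapsed}
\diam(M,g)\leq D,\qquad \vol(M,g)\geq v>0.
\end{equation}
Under \eqref{eq_noncollapsed} and a two-sided sectional curvature bound, \cite{CC} gives a uniform gap in every degree. This theorem has since been extended in two directions. Lott \cite{Lo} conjectured that a lower sectional curvature bound is enough, and this was recently proved in \cite[Corollary B]{Sec}. Honda--Mondino \cite{HM} obtained a gap on $1$-forms under a two-sided Ricci bound when $n\leq4$. They conjectured a gap on $1$-forms under a lower Ricci bound in every dimension, and this was recently proved in \cite[Corollary 1.3]{One}. For Ricci bounds and forms of higher degree, the available estimate \cite{BMT} requires a lower bound on the injectivity radius. What remains is the following.

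\begin{question}\label{q_main}
Let $n\geq5$ and $2\leq j\leq n-2$. Do \eqref{eq_noncollapsed} and $\Ric\geq-(n-1)$ imply that $\lambda_1^j\geq c(n,D,v)>0$? Does this hold at least under a two-sided Ricci bound, or for Einstein metrics?
\end{question}

It is known that higher Betti numbers behave badly in these classes. They are unbounded under a lower Ricci bound \cite{Pe}, and they can drop in noncollapsed limits of Ricci-flat metrics, so spectral convergence fails in degree two \cite[\S1]{Ho}. These facts concern the kernel of $\Delta$ and do not decide Question \ref{q_main}. Indeed, both occur in dimension four, where a uniform gap holds in all degrees.

We answer the first part of Question \ref{q_main} negatively for every $n\geq5$, and the second part for every $n\geq6$. Our basic example is the following. Let $f_0,f_1$ be general quartic polynomials and $F$ a general quintic polynomial on $\CP^4$, and set
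\begin{equation}\label{eq_family}
X_t=\{x_0f_0+x_1f_1=tF\}\subset\CP^4 .
\end{equation}
For small $t>0$ the threefold $X_t$ is smooth. By Yau's theorem \cite{Ya} it carries a unique Ricci-flat K\"ahler metric $g_t$ in the class $c_1(\mathcal O(1))$.

\begin{theorem}\label{thm_quintic}
The manifolds $(X_t,g_t)$ have constant volume and uniformly bounded diameter. There is a constant $C$ such that, for all small $t>0$,
\begin{equation}
\lambda^j_1(g_t)\leq\frac{C}{\log(1/t)},\qquad j=2,3,4.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor_flat}
For every $n\geq6$ there is a closed $n$-manifold with a family of Ricci-flat metrics of unit volume and bounded diameter along which $\lambda_1^j\to0$ for all $2\leq j\leq n-2$.
\end{corollary}

A positive Einstein constant does not help, even on the standard sphere. Nor is the failure tied to any particular topology.

\begin{theorem}\label{thm_sphere}
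Let $6\leq n\leq9$ and $2\leq j\leq n-2$. There are metrics $g_i$ on $S^n$ with $\Ric(g_i)=(n-1)g_i$ and $\inf_i\vol(g_i)>0$ such that $\lambda_1^j(g_i)\to0$.
\end{theorem}

\begin{theorem}\label{thm_every}
Let $M$ be any closed, connected, oriented manifold of dimension $n\geq6$, and let $k\geq1$. There are constants $D,v>0$ and metrics $g_\ep$ on $M$ satisfying \eqref{eq_noncollapsed} and $|\Ric(g_\ep)|\leq1$ such that
\begin{equation}
\lim_{\ep\to0}\lambda^j_k(g_\ep)=0\qquad\text{for all }2\leq j\leq n-2 .
\end{equation}
Moreover, $\Rm(g_\ep)$ is uniformly bounded in $L^r$ for each $r<n/2$.
\end{theorem}

The conical degenerations behind these results give nothing in dimension five. A different construction covers that case. It also produces arbitrarily many small eigenvalues without changing $D$ or $v$.

\begin{theorem}\label{thm_five}
For every $n\geq5$ there are constants $D,v>0$ and closed $n$-manifolds $(W_k,h_k)$, $k\geq2$, satisfying \eqref{eq_noncollapsed} and $\Ric\geq0$, such that
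\begin{equation}
\lambda^j_m(h_k)\leq\Big(\frac{2\pi m}{k}\Big)^2\qquad\text{for all }1\leq m<k,\quad 2\leq j\leq n-2 .
\end{equation}
\end{theorem}

Together with the theorem of \cite{One} on $1$-forms, this settles the problem under a lower Ricci bound in all dimensions and degrees.

\begin{corollary}\label{cor_class}
Let $n\geq2$ and $0\leq j\leq n$. The following are equivalent.
\begin{enumerate}
\item For all $D,v>0$ there is $c>0$ such that $\lambda_1^j\geq c$ on every closed oriented $n$-manifold satisfying \eqref{eq_noncollapsed} and $\Ric\geq-(n-1)$.
\item Either $n\leq4$ or $j\in\{0,1,n-1,n\}$.
\end{enumerate}
If $n\neq5$, the equivalence remains true when \textup{(1)} is restricted to Einstein metrics.
\end{corollary}

The case of a two-sided Ricci bound in dimension five is not settled here; see Section \ref{sec_remarks}.

Several ingredients come from earlier work. It is known that resolving a conical singularity can create small eigenvalues on forms; see Ann\'e--Takahashi \cite{AT1} and Guillarmou--Sher \cite{GS}. Theorems \ref{thm_sphere} and \ref{thm_every} realize that mechanism under Ricci bounds, using Einstein metrics of B\"ohm \cite{Bo1,Bo2}. Theorem \ref{thm_five} rests on Perelman's examples \cite{Pe}. Logarithmically small eigenvalues on \emph{functions}, for degenerations with reducible central fiber, were studied by Dai--Yoshikawa \cite{DY} and Cao \cite{Ca}. In \eqref{eq_family} the central fiber is irreducible and the gap on functions is uniform.

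Our proof of Theorem \ref{thm_quintic} needs no information about $g_t$ near the singular points of $X_0$. It bounds an eigenvalue through the metric-independent integral $\int\beta\wedge dd^c\beta$. This is the archimedean height pairing of Arakelov theory, whose relation to the Laplace spectrum appears in \cite{Ku}. The local model for $\beta$ is the two-form of Klebanov--Strassler \cite{KS}, in the form given in \cite{HKO}.

\subsection{Paper Outline}
Section \ref{sec_prelim} contains two eigenvalue criteria and the existence theorems that we quote. Theorem \ref{thm_quintic} and Corollary \ref{cor_flat} are proved in Section \ref{sec_quintic}. Section \ref{sec_necks} gives an estimate on doubly warped necks, from which Theorems \ref{thm_sphere} and \ref{thm_every} follow. Theorem \ref{thm_five} and Corollary \ref{cor_class} are proved in Section \ref{sec_five}. Section \ref{sec_remarks} treats the Lichnerowicz Laplacian and the remaining five-dimensional question.

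\section{Preliminaries}\label{sec_prelim}

Throughout, $\|\cdot\|$ is the $L^2$ norm, and $C$ is a constant independent of the degeneration parameter. We use $d^c=\frac{i}{4\pi}(\dbar-\de)$, so that $dd^c=\frac{i}{2\pi}\de\dbar$ and the Fubini--Study form $\omega_\FS$ on $\CP^1$ has area one.

\subsection{Eigenvalue Criteria}

Let $\mu^p_1\leq\mu^p_2\leq\cdots$ be the eigenvalues of $\Delta$ on coexact $p$-forms. Since $d$ and $*$ commute with $\Delta$, these are also the eigenvalues on exact $(p+1)$-forms, on coexact $(n-p-1)$-forms and on exact $(n-p)$-forms. Hence
\begin{equation}\label{eq_degrees}
\lambda^j_k\leq\mu^p_k\qquad\text{for } j\in\{p,\ p+1,\ n-p-1,\ n-p\}.
\end{equation}
If $T^l$ is a flat torus, wedging eigenforms with a parallel $i$-form gives
\begin{equation}\label{eq_product}
\lambda_k^{j+i}(M\times T^l)\leq\lambda_k^j(M),\qquad 0\leq i\leq l .
\end{equation}

The first criterion is the elementary half of Dodziuk's variational principle \cite{Do}.

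\begin{lemma}\label{lem_minmax}
Let $E$ be a $k$-dimensional space of smooth exact $(p+1)$-forms. Suppose that $\|\eta\|^2\leq\kappa\|\theta\|^2$ whenever $\eta\in E$ and $d\theta=\eta$. Then $\mu_k^p\leq\kappa$.
\end{lemma}

\begin{proof}
The coexact primitives of the elements of $E$ form a $k$-dimensional space. On it the Rayleigh quotient is $\|d\theta\|^2/\|\theta\|^2\leq\kappa$, so the min-max principle applies.
\end{proof}

The second criterion is specific to K\"ahler threefolds. Note that it does not involve the norm of $\beta$.

\begin{lemma}\label{lem_height}
Let $X$ be a compact K\"ahler threefold, let $\beta$ be a smooth real $(1,1)$-form, and put $\Theta=dd^c\beta$. Let $\nu>0$ be the least eigenvalue of $\Delta$ on exact forms of type $(2,2)$. Then $\mu_1^2\leq\nu$ and
\begin{equation}\label{eq_height}
\nu\,\Big|\int_X\beta\wedge\Theta\Big|\leq4\pi\|\Theta\|^2 .
\end{equation}
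\end{lemma}

\begin{proof}
The Hodge star takes exact $4$-forms to coexact $2$-forms, so $\mu_1^2\leq\nu$. Write $P=dd^c$. If a form $u$ is both $\de$-closed and $\dbar$-closed, the K\"ahler identities give
\begin{equation}
PP^*u=\frac1{4\pi^2}\,\de\dbar\,\dbar^*\de^*u=\frac1{16\pi^2}\Delta^2u .
\end{equation}
This applies to $u=\Delta^{-2}\Theta$. Thus $\beta'=16\pi^2P^*\Delta^{-2}\Theta$ satisfies
\begin{equation}
P\beta'=\Theta,\qquad\|\beta'\|=4\pi\|\Delta^{-1}\Theta\|\leq4\pi\nu^{-1}\|\Theta\| .
\end{equation}
Integrating by parts twice,
\begin{equation}
\int_X\beta\wedge\Theta=\int_X\beta\wedge P\beta'=\int_XP\beta\wedge\beta'=\int_X\Theta\wedge\beta' .
\end{equation}
The Cauchy--Schwarz inequality now gives \eqref{eq_height}.
\end{proof}

\subsection{Known Constructions}

The first result is due to Rong--Zhang \cite{RZ}, extending Ruan--Zhang \cite{RuZ}.

\begin{theorem}\label{thm_RZ}
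Let $X_t\subset\CP^N$ be a flat family over a disc, of dimension at least two and with trivial relative canonical bundle. Assume that $X_t$ is smooth for $t\neq0$ and that $X_0$ is a normal variety with canonical singularities. Let $g_t$ be the Ricci-flat K\"ahler metric on $X_t$ in $c_1(\mathcal O(1))$. As $t\to0$, the diameter of $g_t$ stays bounded. Moreover, after pulling back by a smooth family of embeddings of $X_0^{\mathrm{reg}}$ into $X_t$, the metrics $g_t$ converge smoothly on compact sets to a K\"ahler metric on $X_0^{\mathrm{reg}}$.
\end{theorem}

Next, let $p,q\geq2$ and $n=p+q+1$. We consider doubly warped metrics
\begin{equation}\label{eq_warped}
ds^2+a(s)^2g_{S^p}+b(s)^2g_{S^q},
\end{equation}
where $g_{S^p}$ and $g_{S^q}$ are the unit round metrics, and we put
\begin{equation}
a_*=\sqrt{\frac{p-1}{n-2}},\qquad b_*=\sqrt{\frac{q-1}{n-2}} .
\end{equation}

\begin{theorem}[B\"ohm \cite{Bo1,Bo2}]\label{thm_Bohm}
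\leavevmode
\begin{enumerate}
\item There is a complete Ricci-flat metric of the form \eqref{eq_warped} on $\R^{p+1}\times S^q$, with $s\in[0,\infty)$ and $a(0)=0<b(0)$, such that $a'(s)\to a_*$ and $b'(s)\to b_*$ as $s\to\infty$.
\item If $n\leq9$, there are Einstein metrics $g_i$ on $S^n$ with $\Ric(g_i)=(n-1)g_i$, of the form \eqref{eq_warped} with $s\in[0,L_i]$ and $a_i(0)=b_i(L_i)=0$, such that $L_i\to\pi$ and
\[
a_i(s)\to a_*\sin s,\qquad b_i(s)\to b_*\sin s
\]
locally uniformly on $(0,\pi)$.
\end{enumerate}
\end{theorem}

In part (1), the Ricci-flat equations give
\begin{equation}
a''=(p-1)\frac{1-a'^2}{a}-q\frac{a'b'}{b},
\end{equation}
and likewise for $b''$. Since $a/s\to a_*$ and $b/s\to b_*$, it follows that $sa''\to0$ and $sb''\to0$. The eigenvalues of the curvature operator of \eqref{eq_warped} are $-a''/a$, $-b''/b$, $(1-a'^2)/a^2$, $(1-b'^2)/b^2$ and $-a'b'/(ab)$. Therefore
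\begin{equation}\label{eq_decay}
|\Rm|\leq C(1+s)^{-2}.
\end{equation}

\begin{theorem}[Perelman \cite{Pe}]\label{thm_Perelman}
There are $D_0,v_0>0$ such that, for every $k\geq1$, the connected sum $N_k$ of $k$ complex projective planes has a metric with $\Ric>0$, diameter at most $D_0$ and volume at least $v_0$. The metric can be chosen invariant under an orientation-preserving action of $\Z/k$ that permutes the summands cyclically.
\end{theorem}

The last sentence is not part of Perelman's statement, so we explain how his construction provides it. He begins with an $SO(2)\times SO(3)$-invariant metric on $S^4$. He removes disjoint geodesic balls of a common small radius, centered on the circle fixed by $SO(3)$. He then attaches a copy of one building block, a punctured projective plane, to each boundary component, and smooths the metric in a thin collar of each seam. The radius can be arbitrarily small, and $D_0,v_0$ depend neither on the radius nor on the positions of the centers. We take $k$ equally spaced centers, attach and smooth one block, and transport the result to the other centers by the rotations through multiples of $2\pi/k$.

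\section{Ricci-Flat Quintic Threefolds}\label{sec_quintic}

By Lemma \ref{lem_height}, it suffices to find forms $\beta_t$ on $X_t$ such that $dd^c\beta_t$ is bounded and supported away from the singular points of $X_0$, while $\int\beta_t\wedge dd^c\beta_t$ diverges. In this section
\begin{equation}
T=\log(1/t).
\end{equation}

\subsection{The Local Model}

On $\C^4$ let $\rho=|z|^2$, and put
\begin{equation}
V_t=\Big\{\sum z_j^2=t\Big\},\qquad
\Gamma=\sum\epsilon_{jklm}\,z_j\bar z_k\,dz_l\wedge d\bar z_m ,
\end{equation}
where $\epsilon_{jklm}$ is the sign of the permutation. The $(1,1)$-form $\Gamma$ is $SO(4)$-invariant and satisfies $\overline\Gamma=-\Gamma$. For $t>0$ we have $\rho\geq t$ on $V_t$.

\begin{lemma}\label{lem_ode}
Let $t>0$, and let $G$ be a smooth function on $[t,\infty)$ with
\begin{equation}\label{eq_ode}
(\rho^2-t^2)G''+5\rho G'+4G=0 .
\end{equation}
Then $\de\dbar\big(G(\rho)\Gamma\big)=0$ on $V_t$.
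\end{lemma}

\begin{proof}
By continuity and $SO(4)$-invariance, it is enough to check this at a point $z=(x,iy,0,0)$ with $x,y>0$. There $x^2-y^2=t$ and $x^2+y^2=\rho$. On the tangent space of $V_t$ we can write $dz_1=-iy\zeta$ and $dz_2=x\zeta$ for a $(1,0)$-covector $\zeta$. Put $\Xi=dz_3\wedge d\bar z_4-dz_4\wedge d\bar z_3$. At this point,
\begin{equation}
\begin{gathered}
\de\rho=-2ixy\,\zeta,\qquad\Gamma=-2ixy\,\Xi,\\
\de\dbar\rho=\rho\,\zeta\wedge\bar\zeta+dz_3\wedge d\bar z_3+dz_4\wedge d\bar z_4 ,
\end{gathered}
\end{equation}
and
\begin{align}
\dbar\Gamma&=\sum\epsilon_{jklm}\,z_j\,dz_k\wedge d\bar z_l\wedge d\bar z_m\equiv2\rho\,\bar\zeta\wedge\Xi\pmod\zeta,\\
\de\dbar\Gamma&=\sum\epsilon_{jklm}\,dz_j\wedge dz_k\wedge d\bar z_l\wedge d\bar z_m=-8ixy\,\zeta\wedge\bar\zeta\wedge\Xi .
\end{align}
Let $\Psi=\zeta\wedge\bar\zeta\wedge\Gamma$. Since $4x^2y^2=\rho^2-t^2$, these formulas give
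\begin{equation}
\begin{aligned}
\de\rho\wedge\dbar\rho\wedge\Gamma&=(\rho^2-t^2)\Psi,&\qquad\de\dbar\rho\wedge\Gamma&=\rho\Psi,\\
\de\rho\wedge\dbar\Gamma&=2\rho\Psi,&\qquad\de\dbar\Gamma&=4\Psi .
\end{aligned}
\end{equation}
Conjugating the third identity gives $-\dbar\rho\wedge\de\Gamma=2\rho\Psi$. Hence
\begin{equation}
\begin{aligned}
\de\dbar(G\Gamma)&=G''\,\de\rho\wedge\dbar\rho\wedge\Gamma+G\,\de\dbar\Gamma\\
&\quad+G'\big(\de\dbar\rho\wedge\Gamma+\de\rho\wedge\dbar\Gamma-\dbar\rho\wedge\de\Gamma\big)\\
&=\big((\rho^2-t^2)G''+5\rho G'+4G\big)\Psi=0 .
\end{aligned}
\end{equation}
\end{proof}

To solve \eqref{eq_ode}, define $h(\cosh\tau)=\tau/\sinh\tau$. The right side is even and analytic in $\tau$, so $h$ is smooth on $[1,\infty)$. It satisfies $(u^2-1)h'(u)+uh(u)=1$. Differentiating twice gives $(u^2-1)h'''+5uh''+4h'=0$. Thus
\begin{equation}
G_t(\rho)=-t^{-2}h'(\rho/t)=\frac{\tau\coth\tau-1}{\rho^2-t^2},\qquad\rho=t\cosh\tau,
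\end{equation}
is a smooth solution of \eqref{eq_ode} on $[t,\infty)$. For $\rho$ in a compact subset of $(0,\infty)$ we have $\tau=T+\log(2\rho)+O(t^2)$ and $\coth\tau=1+O(t^2)$. Consequently
\begin{equation}\label{eq_expansion}
\rho^2G_t(\rho)=T+\log(2\rho)-1+O(t^2T),
\end{equation}
and the same error bound holds for each derivative in $\rho$.

We next describe $\Gamma$ on the cone $V_0$. Identify $\C^4$ with the space of $2\times2$ matrices by
\begin{equation}\label{eq_matrix}
A=\begin{pmatrix}z_1+iz_2&-z_3+iz_4\\ z_3+iz_4&z_1-iz_2\end{pmatrix},\qquad\det A=\sum z_j^2,\qquad|A|^2=2\rho .
\end{equation}
Then $V_0\setminus\{0\}$ consists of the matrices of rank one. The column and row spaces make it a $\C^*$-bundle over $\CP^1\times\CP^1$. Let $\omega_1$ and $\omega_2$ be the pullbacks of $\omega_\FS$ by the column space and the row space, respectively. Writing $A$ as a column times a row shows that
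\begin{equation}\label{eq_sum}
dd^c\log\rho=\omega_1+\omega_2\qquad\text{on }V_0\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem_cone}
There is a real constant $c_0\neq0$ such that the real $(1,1)$-form $\alpha=c_0\,i\Gamma/\rho^2$ on $\C^4\setminus\{0\}$ restricts to $\omega_1-\omega_2$ on $V_0\setminus\{0\}$.
\end{lemma}

\begin{proof}
The form $i\Gamma/\rho^2$ is $\C^*$-invariant, and its contractions with the Euler field and its conjugate vanish. Its restriction to the cone therefore descends to $\CP^1\times\CP^1$. The group $SO(4)$ acts there as $SU(2)\times SU(2)$, so the descended form is a linear combination of $\omega_1$ and $\omega_2$. The reflection $z_3\mapsto-z_3$ transposes $A$, so it exchanges $\omega_1$ and $\omega_2$. It also changes the sign of $\Gamma$. The form is thus a multiple of $\omega_1-\omega_2$. It is nonzero because $\Gamma=-2i\Xi$ at $(1,i,0,0)$.
\end{proof}

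By Lemma \ref{lem_ode}, the smooth real $(1,1)$-form $\rho^2G_t(\rho)\alpha$ on $V_t$ satisfies
\begin{equation}\label{eq_closed}
dd^c\big(\rho^2G_t(\rho)\,\alpha\big)=0 .
\end{equation}

\subsection{The Global Test Form}

The quintic $X_0$ contains the plane $\{x_0=x_1=0\}$, and it is smooth away from this plane by Bertini's theorem. Along the plane, the differential of its equation is $f_0\,dx_0+f_1\,dx_1$. Hence the singular set of $X_0$ is
\begin{equation}
\Sigma=\{x_0=x_1=f_0=f_1=0\}.
\end{equation}
For general $f_0,f_1,F$, this is a transverse intersection consisting of $16$ points, at none of which $F$ vanishes.

Near a point of $\Sigma$, choose a linear form $\ell$ that is nonzero there. The entries of
\begin{equation}\label{eq_chart}
A=\begin{pmatrix}x_0/\ell&-\ell f_1/F\\ x_1/\ell&\ell f_0/F\end{pmatrix}
\end{equation}
are local holomorphic coordinates on $\CP^4$, and $\det A=(x_0f_0+x_1f_1)/F$. Through \eqref{eq_matrix}, this chart identifies $X_t$ with $V_t$ for all $t$ at once. In particular, the points of $\Sigma$ are nodes and $X_t$ is smooth for small $t\neq0$. Let $\rho_i$ be the function $\rho$ in the $i$th chart. Fix $r>0$ so small that the balls $\{\rho_i\leq4r\}$ are disjoint and lie in the charts.

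The formula $\varpi=[x_0:x_1]=[-f_1:f_0]$ defines a holomorphic map
\begin{equation}
\varpi:X_0\setminus\Sigma\to\CP^1 .
\end{equation}
In each chart, $\varpi$ is the column space of $A$. Choose a cutoff $\chi_1$ that equals $1$ on $[0,3r]$ and is supported in $[0,4r)$, and set
\begin{equation}
\alpha_0=2\varpi^*\omega_\FS-dd^c\sum_i\chi_1(\rho_i)\log\rho_i .
\end{equation}
This is a closed real $(1,1)$-form on $X_0\setminus\Sigma$. By \eqref{eq_sum}, it equals $\omega_1-\omega_2$ on each set $\{0<\rho_i\leq3r\}$. Using Lemma \ref{lem_cone} and a partition of unity, we choose a smooth real $(1,1)$-form $\tilde\alpha$ on $\CP^4\setminus\Sigma$ that restricts to $\alpha_0$ on $X_0\setminus\Sigma$ and equals $\alpha$ on each $\{0<\rho_i\leq2r\}$.

Let $\chi$ be a cutoff that equals $1$ on $[0,r]$ and is supported in $[0,2r)$. For small $t>0$ the threefold $X_t$ misses $\Sigma$, and we define on it
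\begin{equation}\label{eq_beta}
\beta_t=\Big(T+\sum_i\chi(\rho_i)\big(\rho_i^2G_t(\rho_i)-T\big)\Big)\tilde\alpha,\qquad\Theta_t=dd^c\beta_t .
\end{equation}

\begin{proposition}\label{prop_test}
The form $\Theta_t$ vanishes on each set $\{\rho_i\leq r\}$, and it is uniformly bounded with respect to the Fubini--Study metric. Moreover,
\begin{equation}\label{eq_growth}
\int_{X_t}\beta_t\wedge\Theta_t=32\,T+O(1)\qquad\text{as }t\to0 .
\end{equation}
\end{proposition}

\begin{proof}
On $\{\rho_i\leq r\}$ we have $\beta_t=\rho^2G_t(\rho)\alpha$, so $\Theta_t=0$ there by \eqref{eq_closed}.

Let $K=X_0\setminus\bigcup_i\{\rho_i<r/2\}$. Near $K$, the family $X_t$ is a smooth family of submanifolds of $\CP^4$. Hence there are embeddings $\Phi_t:K\to X_t$, which are $O(t)$-close to the inclusion $\Phi_0$ in $C^1$ and whose images contain the support of $\Theta_t$. Put
\begin{equation}
\psi=\sum_i\chi(\rho_i)\big(\log(2\rho_i)-1\big).
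\end{equation}
The expression \eqref{eq_beta} also defines a form on a fixed neighborhood of $K$ in $\CP^4$. By \eqref{eq_expansion}, this form equals $(T+\psi)\tilde\alpha+O(t^2T)$ in $C^2$.

The operator $dd^c$ commutes with restriction to complex submanifolds. Also $\de\alpha_0=\dbar\alpha_0=0$, since $\alpha_0$ is closed and of pure type. Therefore, uniformly on $K$,
\begin{equation}\label{eq_limits}
\begin{aligned}
\Phi_t^*\beta_t&=T\alpha_0+O(1),\\
\Phi_t^*\Theta_t&=dd^c\big((T+\psi)\alpha_0\big)+O(tT)=dd^c\psi\wedge\alpha_0+O(tT).
\end{aligned}
\end{equation}
This proves that $\Theta_t$ is uniformly bounded. Since $tT^2\to0$, it also gives
\begin{equation}\label{eq_leading}
\int_{X_t}\beta_t\wedge\Theta_t=T\int_K\alpha_0^2\wedge dd^c\psi+O(1).
\end{equation}

Let $Y_i=X_0\cap\{\rho_i=r/2\}$, oriented as the boundary of $X_0\cap\{\rho_i\leq r/2\}$. Near $Y_i$ we have $d^c\psi=d^c\log\rho_i$ and $\alpha_0^2=-2\omega_1\wedge\omega_2$. Furthermore, $Y_i$ is a circle bundle over $\CP^1\times\CP^1$, and $d^c\log\rho_i$ has integral one on each fiber. By Stokes' theorem,
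\begin{equation}
\int_K\alpha_0^2\wedge dd^c\psi=2\sum_{i=1}^{16}\int_{Y_i}\omega_1\wedge\omega_2\wedge d^c\log\rho_i=32 .
\end{equation}
Substituting this in \eqref{eq_leading} proves \eqref{eq_growth}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_quintic} and Corollary \ref{cor_flat}}

\begin{proof}[Proof of Theorem \ref{thm_quintic}]
The volume of $g_t$ is determined by the K\"ahler class, so it does not depend on $t$. The relative canonical bundle is trivial by adjunction, and threefold nodes are canonical singularities, so Theorem \ref{thm_RZ} applies. It bounds the diameter. It also shows that $g_t$ is uniformly equivalent to the Fubini--Study metric on $X_t\setminus\bigcup_i\{\rho_i<r\}$.

Proposition \ref{prop_test} now gives $\|\Theta_t\|_{g_t}\leq C$. By Lemma \ref{lem_height} and \eqref{eq_growth}, for small $t$,
\begin{equation}\label{eq_final}
\mu_1^2(g_t)\leq\nu(g_t)\leq\frac{4\pi\|\Theta_t\|_{g_t}^2}{32T-C}\leq\frac CT .
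\end{equation}
The theorem follows from \eqref{eq_degrees} with $n=6$ and $p=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_flat}]
The threefolds $X_t$ are mutually diffeomorphic for small $t>0$. Take the product of $(X_t,g_t)$ with a fixed flat torus $T^{n-6}$, and rescale by a constant to get unit volume. By \eqref{eq_product}, the degrees $2,3,4$ on $X_t$ give all degrees $2\leq j\leq n-2$ on the product.
\end{proof}

\section{Doubly Warped Necks}\label{sec_necks}

In this section $n\geq6$, and the integers $p,q$ satisfy
\begin{equation}\label{eq_range}
2\leq p\leq\frac n2-1,\qquad q=n-p-1 .
\end{equation}
In particular $q-p=n-2p-1\geq1$.

Every degree $2\leq j\leq n-2$ occurs in \eqref{eq_degrees} for some such $p$. Indeed, by symmetry we may assume $j\leq n/2$. We then take $p=j$ if $j\leq n/2-1$, and $p=j-1$ otherwise. In the latter case $j\geq3$, because $n\geq6$.

\subsection{The Neck Estimate}

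\begin{proposition}\label{prop_neck}
Suppose that $(M^n,g)$ contains disjoint domains $Z_1,\dots,Z_k$, each diffeomorphic to $D^{p+1}\times S^q$, on which $g$ is given by \eqref{eq_warped} with $s\in[0,2]$ and $a(0)=0$. Suppose also that each $Z_i$ lies in an open coordinate ball, or that $H^{p+1}(M;\R)=0$. Put $w=b^q/a^p$. Then for every $\delta\in(0,1)$,
\begin{equation}\label{eq_neck}
\mu_k^p(g)\leq\Big(\int_\delta^1\frac{ds}{w}\Big)^{-1}\Big(\int_1^2w\,ds\Big)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma$ be the volume form of the unit sphere $S^p$, and choose $f\in C_c^\infty((\delta,1))$ with $\int f\,ds=1$. Let $\eta_i=f(s)\,ds\wedge\sigma$ on $Z_i$, extended by zero. This form is closed. It is exact under either hypothesis, since a ball has no compactly supported cohomology in degree $p+1<n$. For $\eta=\sum c_i\eta_i$ we have
\begin{equation}\label{eq_upper}
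\|\eta\|^2=|S^p|\,|S^q|\Big(\sum c_i^2\Big)\int_\delta^1f^2w\,ds .
\end{equation}

Suppose $d\theta=\eta$. For $s\in[1,2]$ and $y\in S^q$, the sphere $S_{s,y}=\{s\}\times S^p\times\{y\}$ in $Z_i$ bounds a disc in $D^{p+1}\times\{y\}$. Stokes' theorem gives $\int_{S_{s,y}}\theta=c_i|S^p|$. This sphere has volume $a^p|S^p|$, so the Cauchy--Schwarz inequality yields
\begin{equation}
\int_{S_{s,y}}|\theta|^2\geq c_i^2\,|S^p|\,a^{-p}.
\end{equation}
Integrating over $y$ and $s$ and summing over $i$, we obtain
\begin{equation}\label{eq_lower}
\|\theta\|^2\geq|S^p|\,|S^q|\Big(\sum c_i^2\Big)\int_1^2w\,ds .
\end{equation}
By \eqref{eq_upper}, \eqref{eq_lower} and Lemma \ref{lem_minmax},
\begin{equation}
\mu_k^p\leq\Big(\int_\delta^1f^2w\,ds\Big)\Big(\int_1^2w\,ds\Big)^{-1}.
\end{equation}
Letting $f$ tend in $L^2(\delta,1)$ to the multiple of $1/w$ with integral one proves \eqref{eq_neck}.
\end{proof}

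\subsection{Proof of Theorem \ref{thm_sphere}}

\begin{proof}
Given $j$, choose $p$ as in \eqref{eq_range} such that $j$ occurs in \eqref{eq_degrees}. Let $g_i$ be the metrics of Theorem \ref{thm_Bohm}(2). Their volumes are bounded below by those of the regions $\{1\leq s\leq2\}$, which converge to a positive number.

Since $H^{p+1}(S^n;\R)=0$, Proposition \ref{prop_neck} applies with $k=1$ and $Z_1=\{s\leq2\}$. For fixed $\delta$, the weights $w_i$ converge uniformly on $[\delta,2]$ to a positive multiple of $(\sin s)^{q-p}$. Hence
\begin{equation}
\limsup_{i\to\infty}\mu_1^p(g_i)\leq C\Big(\int_\delta^1\frac{ds}{(\sin s)^{q-p}}\Big)^{-1},
\end{equation}
with $C$ independent of $\delta$. As $q-p\geq1$, the right side tends to zero with $\delta$. Thus $\mu_1^p(g_i)\to0$, and \eqref{eq_degrees} gives $\lambda_1^j(g_i)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_every}}

\begin{proof}
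For each $p$ in \eqref{eq_range}, choose $k$ copies of $D^{p+1}\times S^q$ inside a coordinate ball of $M$, as tubular neighborhoods of standard $q$-spheres. Take all these domains to be mutually disjoint, and give each a radial coordinate $s\in[0,4]$. On the complement of the core spheres $\{s=0\}$, fix a smooth metric $g_0$ that equals the cone
\begin{equation}
ds^2+a_*^2s^2g_{S^p}+b_*^2s^2g_{S^q}
\end{equation}
on each region $\{0<s\leq3\}$.

Let $a,b$ be the functions of Theorem \ref{thm_Bohm}(1) for the pair $(p,q)$. Choose a cutoff $\chi$ that equals $1$ on $[0,2]$ and is supported in $[0,3)$. Define $g_\ep$ on $\{s\leq3\}$ by \eqref{eq_warped}, with warping functions
\begin{equation}
a_\ep(s)=\chi\,\ep a(s/\ep)+(1-\chi)a_*s,\qquad b_\ep(s)=\chi\,\ep b(s/\ep)+(1-\chi)b_*s,
\end{equation}
and put $g_\ep=g_0$ elsewhere. This is a smooth metric on $M$.

On each region $\{s\leq2\}$, the metric $g_\ep$ is a rescaling of B\"ohm's metric, so it is Ricci-flat. By Theorem \ref{thm_Bohm}(1) and the discussion following it, $a_\ep\to a_*s$ and $b_\ep\to b_*s$ in $C^2([2,3])$. Hence $g_\ep\to g_0$ in $C^2$ outside the regions $\{s<2\}$. This bounds the Ricci curvature, and it bounds the volume from below. It also bounds the diameter, because every point of $\{s\leq2\}$ is within distance $2$ of $\{s=2\}$.

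On $\{s\leq2\}$, the estimate \eqref{eq_decay} gives $|\Rm(g_\ep)|\leq C(\ep+s)^{-2}$, and $a_\ep,b_\ep\leq C(\ep+s)$. For $r<n/2$ it follows that
\begin{equation}
\int_M|\Rm(g_\ep)|^r\,dV\leq C+C\int_0^2(\ep+s)^{n-1-2r}\,ds\leq C .
\end{equation}

Finally, $a_\ep$ and $b_\ep$ are uniformly comparable to $s$ on $[\ep,2]$, so $w$ is uniformly comparable to $s^{n-2p-1}$ there. Proposition \ref{prop_neck} with $\delta=\ep$ gives
\begin{equation}
\mu_k^p(g_\ep)\leq
\begin{cases}
C\ep^{\,n-2p-2},&2\leq p<\frac n2-1,\\[2pt]
C/\log(1/\ep),&p=\frac n2-1 .
\end{cases}
\end{equation}
By \eqref{eq_degrees}, $\lambda_k^j(g_\ep)\to0$ for all $2\leq j\leq n-2$. Multiplying all the metrics by one large constant achieves $|\Ric|\leq1$.
\end{proof}

\section{Dimension Five and the Classification}\label{sec_five}

\subsection{Proof of Theorem \ref{thm_five}}

\begin{proof}
First let $n=5$. Take $N_k$ from Theorem \ref{thm_Perelman}, and let $\phi$ generate the action of $\Z/k$. Let $(W_k,h_k)$ be the quotient of the Riemannian product $N_k\times\R$ by the isometry
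\begin{equation}\label{eq_deck}
(x,s)\mapsto(\phi(x),s+1).
\end{equation}
This manifold is oriented and has $\Ric\geq0$. Its volume is at least $v_0$ and its diameter is at most $D_0+1$.

Since $\phi$ permutes the summands cyclically, $H^2(N_k;\C)$ is the regular representation of $\Z/k$. As $\phi$ is an isometry, the same is true of the space of complex harmonic $2$-forms. For each $1\leq m<k$, we can therefore choose a harmonic $2$-form $u_m\neq0$ on $N_k$ with
\begin{equation}
\phi^*u_m=e^{-2\pi im/k}u_m .
\end{equation}
The form $e^{2\pi ims/k}u_m$ is invariant under \eqref{eq_deck}, so it descends to $W_k$. It satisfies
\begin{equation}
\Delta\big(e^{2\pi ims/k}u_m\big)=\Big(\frac{2\pi m}k\Big)^2e^{2\pi ims/k}u_m .
\end{equation}
These eigenvalues are positive and distinct, so $\lambda_m^2(h_k)\leq(2\pi m/k)^2$. The Hodge star gives the same bound in degree three. For $n>5$, take the product with a fixed flat torus $T^{n-5}$ and use \eqref{eq_product}.
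\end{proof}

\subsection{Proof of Corollary \ref{cor_class}}

\begin{proof}
If (2) fails, then $n\geq5$ and $2\leq j\leq n-2$, so (1) fails by Theorem \ref{thm_five}. When $n\geq6$, it fails even for Ricci-flat metrics, by Corollary \ref{cor_flat}.

For the converse we use \cite[Corollary 1.3]{One}: the conditions \eqref{eq_noncollapsed} and $\Ric\geq-(n-1)$ imply $\lambda_1^1\geq c(n,D,v)>0$. Every positive eigenvalue on $j$-forms is an eigenvalue on coexact $p$-forms for some $p\in\{j-1,j\}$ with $0\leq p\leq n-1$. Under (2), each such $p$ satisfies $\min(p,n-1-p)\leq1$. Since $\mu_1^p=\mu_1^{n-1-p}$, we conclude that
\begin{equation}
\lambda_1^j\geq\min(\mu_1^0,\mu_1^1)=\lambda_1^1\geq c(n,D,v).
\end{equation}
\end{proof}

\section{Further Consequences and Remarks}\label{sec_remarks}

\subsection{The Lichnerowicz Laplacian}
The eigenvalue $\nu(g_t)$ in \eqref{eq_final} occurs on forms of type $(2,2)$, and hence on real forms of type $(1,1)$. On a K\"ahler manifold, the identification of real $(1,1)$-forms with Hermitian symmetric $2$-tensors carries $\Delta$ to the Lichnerowicz Laplacian (see \cite[Chapter 12]{Be}). The Lichnerowicz Laplacian of $(X_t,g_t)$ therefore also has a positive eigenvalue at most $C/\log(1/t)$. Thus noncollapsing does not separate the infinitesimal Ricci-flat deformations of a Calabi--Yau threefold uniformly from the rest of its spectrum.

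\subsection{Other K\"ahler Metrics}
Ricci-flatness entered the proof of \eqref{eq_final} only through Theorem \ref{thm_RZ}. The same estimate holds for any family of K\"ahler metrics on $X_t$ that is uniformly equivalent to the Fubini--Study metric outside the balls $\{\rho_i<r\}$, whatever its behavior inside them.

\subsection{Two-Sided Bounds in Dimension Five}
When $n=5$, the only neck in Theorem \ref{thm_Bohm} has $p=q=2$. Its weight $w$ is comparable to a constant, so the right side of \eqref{eq_neck} does not tend to zero. The metrics of Theorem \ref{thm_five} cannot have uniformly bounded Ricci curvature either, since that would bound $b_2(N_k)$ by the finiteness theorem of Cheeger--Naber \cite{CN}. We do not know the answer to the following.

\begin{question}
Is $\lambda_1^2$ uniformly bounded below on closed $5$-manifolds satisfying \eqref{eq_noncollapsed} and $|\Ric|\leq1$?
\end{question}

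\end{document}
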